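\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{times}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defin}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title{Exact Heegaard Distance via Three Dehn Twists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\gamma$ be a curve at distance $d\geq 2$ from the disk set of a handlebody. M. Yoshizawa showed that gluing the handlebody to a copy of itself by at least $2d-2$ Dehn twists about $\gamma$ gives a Heegaard splitting of distance exactly $2d-2$. We show that three twists suffice, for every $d$ and every genus, and that one twist does not. With two twists the distance is at least $2d-4$. We also find the exact distance when the two handlebodies differ, and we lower the constant in the bounded geodesic image theorem for annuli in closed surfaces to $8$.
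\end{abstract}

\maketitle

\section{Introduction}

Hempel \cite{He} defined the distance of a Heegaard splitting and used powers of pseudo-Anosov maps to show that it can be arbitrarily large. Dehn twists give more explicit splittings, and the question then is how many twists are needed.

Let $H$ be a handlebody whose boundary $\Sigma$ has genus $g\geq2$, and let $D(H)$ be its set of meridians, viewed in the curve complex of $\Sigma$. Let $\tau$ be the Dehn twist about a curve $\gamma$ with $d(D(H),\gamma)=d\geq2$. Gluing $H$ to a copy of itself by $\tau^k$ gives a splitting of distance
$$\Delta_k=d\big(D(H),\tau^k(D(H))\big).$$
Clearly $\Delta_{-k}=\Delta_k$. Also $\Delta_k\leq 2d-2$, because $\tau$ fixes a curve at distance $d-1$ from $D(H)$. Two lower bounds are known.

\begin{thm}\label{thm:CG}
\textnormal{(Casson--Gordon \cite{CG}; see \cite{Ko}).} If $|k|\geq2$, then $\Delta_k\geq2$.
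\end{thm}

\begin{thm}\label{thm:Yo}
\textnormal{(Yoshizawa \cite{Yo}).} If $|k|\geq 2d-2$, then $\Delta_k=2d-2$.
\end{thm}

A threshold independent of $d$ can be extracted from the bounded geodesic image theorem of Masur and Minsky \cite{MM2}, which has been used to compute exact distances in \cite{IJK} and \cite{AT}. Webb \cite{We} showed that the constant in that theorem is universal. For annuli in closed surfaces, the smallest value we know of is $44$, due to Jin \cite{Ji} (see also Katayama and Kuno \cite{KK}). The threshold obtained in this way is therefore above $40$. Our main result, proved in Section \ref{sec:main}, is the following.

\begin{thm}\label{thm:main}
For every $g\geq2$ and $d\geq2$, if $|k|\geq3$, then $\Delta_k=2d-2$.
\end{thm}

The conclusion does not extend to all $k\neq0$, but it can only fail by a bounded amount.

\begin{thm}\label{thm:small}
\textnormal{(a)} We always have $\Delta_2\geq 2d-4$. If $d\geq6$, then $\Delta_1\geq 2d-7$.

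\textnormal{(b)} In every genus $g\geq2$ there are examples, with $d$ arbitrarily large, for which $\Delta_1\leq 2d-3$.
\end{thm}

So the best possible threshold in Theorem \ref{thm:main} is $2$ or $3$. We have not been able to decide whether $\Delta_2$ always equals $2d-2$.

Yoshizawa also considered two handlebodies $H_1,H_2$ at distances $d_1,d_2\geq2$ from $\gamma$. Put $n=\max\{1,d(D(H_1),D(H_2))\}$. He showed that if $n<d_1+d_2-2$, then $n+d_1+d_2$ or more twists give a distance between $d_1+d_2-2$ and $d_1+d_2$. We identify the distance, using a number of twists that is independent of $n$, $d_1$ and $d_2$.

\begin{thm}\label{thm:two}
Suppose $\partial H_1=\partial H_2=\Sigma$ and $d_i=d(D(H_i),\gamma)\geq2$. Let $L$ be the minimum of $d(D(H_1),c)+d(c,D(H_2))$ over all curves $c$ disjoint from $\gamma$, including $\gamma$ itself. Then $d(D(H_1),\tau^k(D(H_2)))=L$ for all $k$ outside some block of $18$ consecutive integers. If $d(D(H_1),D(H_2))<L$, the equality holds for all $|k|\geq18$.
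\end{thm}

The same methods give two statements about the curve complex alone.

\begin{thm}\label{thm:curves}
\textnormal{(a)} If $d(c,\gamma)=d\geq2$ and $|k|\geq3$, then $d(c,\tau^k(c))=2d-2$.

\textnormal{(b)} If every vertex of a geodesic in the curve complex intersects $\gamma$, then the projection of the geodesic to the annulus about $\gamma$ has diameter at most $8$.
\end{thm}

For $d=3$, part (a) holds already when $k=1$, by Mahanta and Palaparthi \cite{MP}. For $d=4$, Mahanta \cite{Ma} gave a genus two example with $d(c,\tau(c))=5$ and asked which $k$ give distance $6$.

Our proofs follow first return arcs along a path of curves. The curves formed by these arcs are bicorns in the sense of Przytycki and Sisto \cite{PS}, and return arcs also underlie the arguments of \cite{We,Ji,KK}. The new point is Proposition \ref{prop:trap}, which follows a path of any length with no accumulating error.

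\section{Return Arcs and Filling Curves}

A \emph{curve} is an essential simple closed curve in $\Sigma$. A \emph{path} is a sequence of curves in which consecutive terms are disjoint. Isotopic terms are allowed and are drawn as parallel copies, so a path can always be lengthened. Two curves intersect \emph{efficiently} if they form no bigon; their lifts to the universal cover then meet at most once. Given curves that pairwise intersect efficiently, one can add another, intersecting all of them efficiently, without moving them (\cite{HS}; see \cite[Section 3]{Yo}). We always assume general position.

Two curves \emph{fill} if their distance is at least $3$. In that case the complementary regions of any transverse representatives are disks. We often use that a connected subsurface with boundary which has genus one, or Euler characteristic at least $-2$, is disjoint from some curve.

\begin{lem}\label{lem:small}
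Let $a$ and $b$ be curves.
\begin{enumerate}
\item If $a$ and $b$ fill, then the arcs of $a$ in $\Sigma$ cut along $b$ fall into at least $2g-1$ parallel classes.
\item If $i(a,b)\leq g+1$, then $d(a,b)\leq2$.
\item If $i(a,b)\leq4$, then $d(a,b)\leq3$.
\item If $i(a,b)<(g+2)^2$, then $d(a,b)\leq4$.
\end{enumerate}
\end{lem}
\begin{proof}
Cutting along $b$ and along one arc from each of $j$ classes leaves Euler characteristic $2-2g+j$. This gives (1), and hence (2) for $g\geq3$. In genus two a filling pair meets at least four times, by Aougab and Huang \cite{AH}.

For (3), suppose $a$ and $b$ fill. Then $\Sigma-a$ retracts to the graph dual to the arcs of $b$. This graph has at most four edges and negative Euler characteristic, so it has an embedded cycle of length at most three. Apply (2) to this cycle and $b$.

For (4), we may assume $i(a,b)\geq g+2$. Take $g+2$ intersection points that are consecutive along $a$. They cut $b$ into $g+2$ arcs, one of which has at most $g$ intersection points in its interior. Join its ends by the subarc of $a$ that passes only through chosen points. The resulting curve meets each of $a$ and $b$ at most $g+1$ times, so (2) applies.
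\end{proof}

\begin{defin}
Let $\alpha$ be an embedded arc and $c$ a curve that meets it transversely. A \emph{return arc} of $c$ to $\alpha$ is the closure of a component of $c-\alpha$. Its \emph{loop} is its union with the subarc of $\alpha$ between its ends. Two return arcs are \emph{parallel} if they cobound a rectangle whose other sides lie on $\alpha$.
\end{defin}

If $\alpha$ lies on a curve that intersects $c$ efficiently, then every loop is essential. A loop can be pushed so that it crosses $\alpha$ at most once. When we write a curve as $z=\alpha\cup\beta$, we mean that $\alpha$ and $\beta$ are arcs meeting only at their ends.

\begin{lem}\label{lem:annulus}
Suppose $u$ fills with $z=\alpha\cup\beta$ and is disjoint from $\beta$. Then the complementary regions of $u\cup\alpha$ are disks, except that the region containing $\beta$ may be an annulus whose core meets $z$ once.

Moreover, consider arcs that end on $\beta$, are otherwise disjoint from $u\cup z$, and do not cut off a disk with a subarc of $\beta$. Each such arc joins the two sides of $\beta$, and any two disjoint ones are parallel.
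\end{lem}
\begin{proof}
Cutting the regions along the single arc $\beta$ leaves only disks. So $\beta$ either separates a disk or joins the two boundary circles of an annulus. The arcs in the second statement exist only in the annulus case, where they lie in the disk obtained by cutting along $\beta$.
\end{proof}

\begin{lem}\label{lem:step}
Let $u$ and $z=\alpha\cup\beta$ be as in Lemma \ref{lem:annulus}, and let $c$ be a curve disjoint from $u$. Then every essential loop of $c$ at $\alpha$ is within distance $2$ of $z$. If $c$ meets $\alpha$ at most once, then $d(z,c)\leq2$.
\end{lem}
\begin{proof}
If $c$ misses $\alpha$, it is the core of the annulus and meets $z$ once. If $c$ meets $\alpha$ once, it is its own loop. So let $s$ be the loop of a return arc $\sigma$.

The arc $\sigma$ lies in a region of the complement of $u\cup\alpha$. Isotope it there, fixing its ends, to meet $\beta$ minimally. If it now meets $\beta$ at most once, then $i(s,z)\leq2$ and we are done.

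Otherwise $\sigma$ joins the two boundary circles of the annulus. Let $e$ be the core. Twisting about $e$ turns $\sigma$ into an arc disjoint from $\beta$. So $s$ is obtained by twisting about $e$ from a curve $s_0$ that meets $e$ once and $z$ at most once. Thus $z$ and $s$ lie, up to isotopy, in a regular neighborhood $W$ of $z\cup s_0\cup e$.

Cut $W$ along $e$. Then $z$ and $s_0$ become arcs from one copy of $e$ to the other. If they cross, the two half-arcs leading to a given copy of $e$ are adjacent at the crossing point. Hence the cut surface is planar whether or not they cross. So $W$ has genus one, and some curve misses it.
\end{proof}

\begin{prop}\label{prop:trap}
Let $z=\alpha\cup\beta$ be a curve and $c_1,\dots,c_m$ a path with $c_1$ disjoint from $\beta$. Suppose $\alpha$ lies on a curve that intersects each $c_j$ efficiently. Put $\alpha_0=\alpha$, and let $\alpha_j$ be the smallest subarc of $\alpha_{j-1}$ containing $c_j\cap\alpha_{j-1}$. If $d(z,c_m)\geq m+2$, then $\alpha_m$ is nonempty.
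\end{prop}
\begin{proof}
The triangle inequality gives $d(z,c_j)\geq j+2$ for every $j$. In particular $c_1$ fills with $z$, which settles the case $m=1$.

Let $m\geq2$. Apply Lemma \ref{lem:step} with $u=c_1$ and with a slight enlargement of $\alpha_1$ in place of $\alpha$. Since $d(z,c_2)\geq4$, the curve $c_2$ meets $\alpha_1$ at least twice. This settles $m=2$. It also gives a loop $z'=\alpha'\cup\sigma$ with $\alpha'\subset\alpha_2$, $\sigma\subset c_2$ and $d(z,z')\leq2$.

If $m\geq3$, then $c_3$ is disjoint from $\sigma$ and $d(z',c_m)\geq(m-2)+2$. By induction the proposition holds for $z'$ and $c_3,\dots,c_m$. The nested arcs it provides are contained in $\alpha_3,\dots,\alpha_m$.
\end{proof}

\begin{cor}\label{cor:trap}
Under the hypotheses of Proposition \ref{prop:trap}, let $Q$ be a rectangle in the universal cover, one side of which contains a lift $\tilde\alpha$ of $\alpha$. Suppose this side and the opposite one lie on lifts of a curve that intersects each $c_j$ efficiently. If every lift of $c_1$ that meets $\tilde\alpha$ crosses $Q$ to the opposite side, then some lift of $c_m$ does too.
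\end{cor}
\begin{proof}
Suppose the lifts of $c_j$ through the ends of $\tilde\alpha_j$ cross $Q$. A lift of $c_{j+1}$ that enters $Q$ between them cannot meet them, and it cannot return to the side where it entered. So it also crosses $Q$.
\end{proof}

\section{Meridians and Disk Surgery}

We need a version of Proposition \ref{prop:trap} in which $\alpha$ lies on one meridian and the path ends at another. The two meridians are compared by the usual surgery along outermost arcs, as in \cite{MM3}.

\begin{lem}\label{lem:surgery}
Let $a$ and $b$ be meridians of $H$ that intersect efficiently. There are open subarcs $\pi_1\supset\dots\supset\pi_n$ of $\pi_0=a$ and closed subarcs $\omega_1,\dots,\omega_n$ of $b$, with $n\geq0$, such that:
\begin{enumerate}
\item each $P_t=\pi_t\cup\omega_t$ is a meridian;
\item $\omega_{t+1}$ meets $\pi_t$ only at its two ends, and from the same side;
\item $\pi_n$ is disjoint from $b$.
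\end{enumerate}
\end{lem}
\begin{proof}
Start with $P_0=a$. Given $P_t$, condition (2) lets us push $\omega_t$ off $b$ so that $P_t\cap b=\pi_t\cap b$. If this set is nonempty, take disks bounded by $P_t$ and $b$ that meet only in arcs. An outermost arc in the disk of $b$ cuts off a subarc $\omega_{t+1}$ of $b$ satisfying (2). Let $\pi_{t+1}$ be a subarc of $\pi_t$ between its ends. Then $P_{t+1}$ bounds a disk in $H$, and it is essential because $a$ and $b$ intersect efficiently. The number $|\pi_t\cap b|$ decreases at each step.
\end{proof}

We set $\pi_{n+1}=\emptyset$ and $P_{n+1}=b$. By (2) and (3), a small push makes $P_{t+1}$ disjoint from $\pi_t$ for every $t\leq n$.

\begin{lem}\label{lem:bottom}
Let $a$ and $b$ be meridians that intersect efficiently, and let $\alpha$ be a subarc of $b$.

\textnormal{(a)} If $a$ meets $\alpha$ at least twice, then some loop of $a$ at $\alpha$ is within distance $2$ of $D(H)$.

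\textnormal{(b)} If $z=\alpha\cup\beta$ is a curve with $\beta$ disjoint from $a$, then $d(z,D(H))\leq3$.
\end{lem}
\begin{proof}
Apply Lemma \ref{lem:surgery} to $a$ and a parallel copy of $b$, so that no $\omega_t$ meets $\alpha$.

(a) Let $t$ be the last index for which $\pi_t$ meets $\alpha$ at least twice, and choose a return arc $\sigma\subset\pi_t$. The meridian $P_{t+1}$, pushed off $\pi_t$, misses $\sigma$ and meets $\alpha$ at most once. So it meets the loop of $\sigma$ at most once.

(b) We may assume that $a$ fills with $z$. Then $a$ has two nonparallel return arcs, since otherwise $a\cup z$ would lie in a subsurface of Euler characteristic $-1$. Let $t$ be the last index for which $\pi_t$ contains two nonparallel return arcs $\sigma_1,\sigma_2$. Choose them so that every return arc contained in $\pi_{t+1}$ is equal or parallel to $\sigma_1$, and push $P_{t+1}$ off $\pi_t$.

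If $P_{t+1}$ misses $\alpha$, put $c'=P_{t+1}$. Otherwise $P_{t+1}$ consists of return arcs parallel to $\sigma_1$ and one further return arc. Then $\alpha\cup\sigma_1\cup\sigma_2\cup P_{t+1}$ lies in a subsurface of Euler characteristic at least $-2$, and we let $c'$ be a curve that misses it.

Next we find a curve $c$, close to $\alpha\cup\sigma_1\cup\sigma_2$, that is disjoint from $z$. If some $\sigma_i$ leaves and returns on the same side of $\alpha$, take its loop. If not, join $\sigma_1$ to $\sigma_2$ by one arc along each side of $\alpha$. This curve is essential because $\sigma_1$ and $\sigma_2$ are not parallel. Now $z,c,c',P_{t+1}$ is a path.
\end{proof}

\begin{prop}\label{prop:disk}
Let $z=\alpha\cup\beta$ be a curve with $\alpha$ contained in a meridian $b$. Let $c_1,\dots,c_m$, with $m\geq1$, be a path of curves that intersect $b$ efficiently. If $c_1$ is disjoint from $\beta$ and $c_m$ is a meridian, then $d(z,D(H))\leq m+2$.
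\end{prop}
\begin{proof}
The case $m=1$ is Lemma \ref{lem:bottom}(b). Let $m\geq2$. We may assume $d(z,c_1)\geq3$ and $d(z,c_2)\geq3$. By Lemma \ref{lem:step}, $c_2$ meets $\alpha$ at least twice, and all its loops are within distance $2$ of $z$. If $m=2$, choose the loop given by Lemma \ref{lem:bottom}(a). If $m\geq3$, apply the inductive hypothesis to any loop and the path $c_3,\dots,c_m$.
\end{proof}

\section{Dehn Twists and Rectangles}\label{sec:rect}

Let $k\geq1$, and let $x$ and $y$ be curves that intersect $\gamma$, with $x$ disjoint from $\tau^k(y)$. Draw $x$ and $\tau^k(y)$ disjointly, intersecting $\gamma$ efficiently and crossing an annular neighborhood $N$ of $\gamma$ in fibers. Obtain $y$ by twisting back inside $N$. The resulting $k\,i(x,\gamma)\,i(y,\gamma)$ points of $x\cap y$ are the minimum possible \cite[Proposition 3.4]{FM}, so $x$ and $y$ intersect efficiently. All further curves are placed to intersect $x$, $y$ and each other efficiently.

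Identify the universal cover of $N$ with $\mathbb R\times[0,1]$, the deck group being generated by the unit translation. Let $\eta_t$ be the segment from $(t,0)$ to $(t+k,1)$. After a reflection if necessary, the lifts of $x$ are vertical segments, and the lifts of $y$ are the $\eta_t$ with $t$ in a periodic discrete set.

\begin{defin}
Consider a parallelogram with two \emph{$x$-sides} on lifts of $x$ and two \emph{$y$-sides} on lifts of $y$. An \emph{$x$-passage} is an arc in it that joins the two $y$-sides, and so runs alongside $x$. A \emph{$y$-passage} is an arc that joins the two $x$-sides.
\end{defin}

Every $x$-passage meets every $y$-passage. We use the same terms for the images of these objects in $\Sigma$.

Now let $k\geq3$, and suppose $\eta_0$ is a lift of $y$. Put $n=i(x,\gamma)$, and let $\xi_1,\dots,\xi_{(k-1)n}$ be the lifts of $x$ that cross both $\eta_0$ and $\eta_1$, in order. Let $Q$ be the parallelogram between $\eta_0$ and $\eta_1$ that runs from $\xi_1$ to $\xi_{(k-1)n}$. Let $R\subset Q$ be the part from $\xi_1$ to $\xi_{n+1}$.

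The parallelogram $R$ embeds in $\Sigma$, except that two opposite corners are identified. The diagonal joining them is isotopic to $\gamma$. So is the union of any $y$-passage of $R$, or a $y$-side, with the subarc of the $x$-sides that joins its ends. The roles of $x$ and $y$ in $R$ are symmetric.

\begin{lem}\label{lem:passage}
Let $k\geq3$ and $m\geq1$. If $y=y_0,\dots,y_m$ is a path with $d(\gamma,y_m)\geq m+2$, then $y_m$ contains a $y$-passage of $Q$, and hence of $R$. If $x=x_0,\dots,x_m$ is a path with $d(\gamma,x_m)\geq m+2$, then $x_m$ contains an $x$-passage of $R$.
\end{lem}
\begin{proof}
Let $\alpha$ and $\beta$ be the sides of $R$ on $\xi_1$ and $\eta_1$. They project to a curve isotopic to $\gamma$. Since $y_1$ is disjoint from $y$, it misses $\beta$, and each of its lifts that meets $\alpha$ crosses $Q$. Apply Corollary \ref{cor:trap} to $y_1,\dots,y_m$. The second statement is symmetric.
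\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:curves}(a)]
The upper bound holds as for $\Delta_k$. Suppose $k\geq3$ and there is a path of length $2d-3$ from $c$ to $\tau^k(c)$. Call its two middle vertices $x$ and $\tau^k(y)$. Then $x$ and $y$ intersect $\gamma$, and each is joined to $c$ by a path of length $d-2$. If $d=2$, both are isotopic to $c$, although they intersect efficiently and nontrivially. If $d\geq3$, Lemma \ref{lem:passage} gives an $x$-passage and a $y$-passage of $R$ on disjoint copies of $c$. Both cases are impossible.
\end{proof}

\section{Main Theorem}\label{sec:main}

For $d=2$, Theorem \ref{thm:main} follows from Theorem \ref{thm:CG}. Throughout this section we assume, for a contradiction, that $d\geq3$, $k\geq3$ and $\Delta_k\leq2d-3$. Put $m=d-2$. Splitting a path at its middle edge, we obtain paths
$$x=x_0,x_1,\dots,x_m=a\qquad\text{and}\qquad y=y_0,y_1,\dots,y_m=b,$$
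where $a$ and $b$ are meridians and $x$ is disjoint from $\tau^k(y)$. The triangle inequality gives
$$d(\gamma,x_j)\geq j+2\qquad\text{and}\qquad d(\gamma,y_j)\geq j+2.$$
We use the notation of Section \ref{sec:rect} and write $u=x_1$, $p=x_2$, $q=x_3$ when these exist. Passages are taken in $R$ unless stated otherwise. Each lemma below also holds with $x$ and $y$ exchanged.

By Lemma \ref{lem:passage}, the meridian $b$ contains a $y$-passage. Applying Proposition \ref{prop:disk} to it gives only $d\leq m+2$, so we must save one step. This is easy except in one configuration.

\begin{lem}\label{lem:reduce}
If $d\geq4$, then $k=3$ and $i(x,\gamma)=1$.
\end{lem}
\begin{proof}
Let $C_i$ be the part of $Q$ between $\xi_i$ and $\xi_{i+1}$, so that $R=C_1\cup\dots\cup C_n$. Since $u$ misses $x$ and intersects $\gamma$, it meets the $y$-sides of some $C_i$ with $i\leq n$.

Suppose the lemma fails. We claim that $i$ can be chosen so that $C_{i+n}$ also lies in $Q$. This is automatic if $k\geq4$. If $k=3$ and $n\geq2$, it can fail only if $u$ meets a $y$-side of $R$ solely in $C_n$. Complete that side to a curve isotopic to $\gamma$, and let $\alpha$ be a subarc of it, in $C_n$ and disjoint from $x$, that contains all these intersection points. Then $x$ misses $u\cup\alpha$, so it is the core of the annulus in Lemma \ref{lem:annulus}. This forces $n=1$, and the claim follows.

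Let $b_0\subset b$ be a $y$-passage of $Q$. The cell $C_i$ and the translate of $C_{i+n}$ by $-1$ are adjacent along $\eta_0$, and both lie between $\xi_i$ and $\xi_{i+1}$. A lift of $u$ crosses both cells, so it meets $b_0$ and its translate $b_0-1$. The subarc $\beta$ of this lift between the two points meets no other translate of $b_0$. Hence $\beta$ and a subarc of $b_0$ project to a simple closed curve isotopic to $\gamma$. Proposition \ref{prop:disk}, applied to this curve and the path $x_2,\dots,x_m$, gives $d\leq m+1$, a contradiction.
\end{proof}

The next three lemmas control how $p$ and $q$ meet $x$ in the remaining configuration.

\begin{lem}\label{lem:p}
If $d\geq4$, then every subarc of $p$ with both ends on $x$ contains an $x$-passage.
\end{lem}
\begin{proof}
Since $i(x,\gamma)=1$, the curve $x$ does not enter the interior of $R$. Let $\alpha$ be the smallest subarc of a $y$-side that contains all points of $u$ on that side, slightly enlarged. Then $x$ misses $u\cup\alpha$, so it is the core of the annulus in Lemma \ref{lem:annulus}. A subarc of $p$ with both ends on $x$ cannot stay in this annulus, because $p$ and $x$ intersect efficiently. So it meets $\alpha$. There it enters $R$ between two $x$-passages of $u$, and must cross $R$.
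\end{proof}

Assume $d\geq5$ for the next two lemmas. As $p$ has an $x$-passage, it has no $y$-passage, and its other arcs in $R$ cut off corners. So we can choose a $y$-passage $\alpha$ that crosses each $x$-passage of $u\cup p$ once and is otherwise disjoint from $u\cup p$. Complete it by an arc $\beta\subset x$ to a curve $z=\alpha\cup\beta$ isotopic to $\gamma$.

Neither $u$ nor $p$ forms a bigon with $\alpha$, since otherwise one of its lifts would meet a lift of $y$ twice. By Lemma \ref{lem:p}, each return arc of $p$ to $\alpha$ meets $x$ at most once. In particular:
\begin{equation}\label{eq:nobb}
\text{no arc of $p$ in $\Sigma$ cut along $z$ has both ends on $\beta$.}
\end{equation}

\begin{lem}\label{lem:fill}
All complementary regions of $p\cup\alpha$ are disks.
\end{lem}
\begin{proof}
Call the complementary regions of $p\cup z$ \emph{faces}. They are disks, and $\Sigma-p$ retracts to the graph $\Gamma$ dual to the arcs of $z-p$. Suppose the lemma fails. Then the edges of $\Gamma$ dual to arcs that meet $\beta$ contain an embedded cycle. It gives a curve $v$, disjoint from $p\cup\alpha$, that meets each face in at most one arc.

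Let $\ell_1,\dots,\ell_r$ be the arcs into which $z$ cuts $v$. Since $d(p,\gamma)\geq4$, the curve $v$ fills with $z$, and so $r\geq g+2$. Isotope $u$ within the faces so that each of its arcs crosses $v$ at most once.

Close up the arcs of $v$ along $\beta$ and the arcs of $u$ along $\alpha$. This gives classes in $H_1(\Sigma;\mathbb Z/2)$, and the intersection number of a class of the first kind with one of the second counts the crossings of the two arcs.

\medskip
\noindent\textit{Claim: the classes of $\ell_1,\dots,\ell_r$ are linearly independent.}

If $\ell_i$ meets $u$, then some arc of $u$ crosses $\ell_i$ once and misses the other $\ell_j$. Now suppose $\ell_i$ misses $u$. Its ends lie in different arcs of $z-p$, so by \eqref{eq:nobb} it does not cut off a disk with a subarc of $\beta$. By Lemma \ref{lem:annulus}, its class meets $z$ once and is therefore nonzero. Two such arcs would be parallel while lying in different faces, and an arc of $p$ between them would contradict \eqref{eq:nobb}. So at most one $\ell_i$ misses $u$, and the claim follows.

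\medskip
Hence $r\leq2g$. Apply Lemma \ref{lem:annulus} to $v$, with $\alpha$ and $\beta$ exchanged. The arcs of $u$ that miss $v$ are all parallel, and their class is nonzero and orthogonal to every $\ell_i$. So there are no such arcs if $r=2g$.

For each component $\mu$ of $u-v$, join its ends by a subarc of $v$ that meets $z$ at most $r/2$ times. This gives a simple closed curve $c_\mu$ disjoint from $p$. Some $c_\mu$ is essential. For otherwise $u$ would be homotopic in $\Sigma-p$ to a nonzero power of $v$, and so would cross all $r$ arcs of $z-p$ that $v$ crosses. But only two arcs of $z-p$ meet both $\alpha$ and $\beta$.

Cut an essential $c_\mu$ along $z$. The pieces are at most $\lfloor r/2\rfloor-1$ arcs of $v$, at most two arcs containing the corners, and arcs of $u$ that miss $v$. If $r=2g$, there are at most $g+1$ pieces. If $r<2g$, then $g\geq3$, and the pieces fall into at most $g+1<2g-1$ parallel classes. In both cases Lemma \ref{lem:small} gives $d(c_\mu,\gamma)\leq2$. Thus $d(p,\gamma)\leq3$, a contradiction.
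\end{proof}

\begin{lem}\label{lem:q}
\textnormal{(a)} A subarc of $q$ that contains no $x$-passage meets $x$ at most $2g$ times.

\textnormal{(b)} Some subarc of $q$ contains two $x$-passages and meets $x$ at most $g$ times.
\end{lem}
\begin{proof}
Let $\alpha^*$ be the smallest subarc of $\alpha$ containing $p\cap\alpha$. The arcs of $q\cap R$ that meet $\alpha^*$ lie between $x$-passages of $p$, so they are $x$-passages. We may assume that each meets $\alpha^*$ once.

Collapse $\alpha^*$ to a point. By Lemma \ref{lem:fill}, the return arcs of $p$ cut $\Sigma$ into polygons. If these have $e_1,e_2,\dots$ sides, then $e_i\geq2$, and the Euler characteristic gives
\begin{equation}\label{eq:index}
\sum_i(e_i-2)=4g-2.
\end{equation}
In particular $e_i\leq4g$. The curve $x$ meets each polygon in disjoint chords, with at most one endpoint on each side. An arc of $q$ in a polygon meets each chord at most once.

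(a) The part of the subarc between its first and last points on $x$ misses $\alpha^*$. It therefore lies in one polygon, which has at most $2g$ chords.

(b) Let $\sigma$ be any return arc of $p$. Its loop meets $z$ at most twice, so it is within distance $2$ of $\gamma$. Since $d(q,\gamma)\geq5$, no curve is disjoint from $q\cup\alpha^*\cup\sigma$. Hence
\begin{equation}\label{eq:span}
\text{the loops of $q$, together with any one loop of $p$, span $H_1(\Sigma;\mathbb Z/2)$.}
\end{equation}
So the number $j$ of parallel classes of return arcs of $q$ is at least $2g-1$. It suffices to find one of these arcs that meets $x$ at most $g$ times, and to extend it by the passages at its ends.

Suppose there is none. Then every return arc of $q$ is a diagonal that cuts off at least $g+1$ sides of its polygon in each direction. Such a polygon has $e\geq2g+2$ sides, and by \eqref{eq:index} there is only one. The $j$ diagonals cut it into $j+1$ pieces with $e+2j$ sides in total. At least two pieces are bounded by a single diagonal, and each of these has at least $g+2$ sides. All pieces have at least three sides. Therefore
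$$e+2j\geq2(g+2)+3(j-1),\qquad\text{so}\qquad j\leq e-2g-1\leq2g-1.$$
Equality must hold throughout. So exactly two pieces are bounded by a single diagonal, and each of the other $j-1\geq2$ pieces is a triangle formed by two diagonals and one side of the polygon. The loop of that side lies in the span of the $2g-1$ loops of $q$. This contradicts \eqref{eq:span}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
First suppose $d\geq6$. Let $\alpha_b\subset b$ be a $y$-passage, and complete it along $x$ to a curve $z_b$ isotopic to $\gamma$. By Lemma \ref{lem:q}(b), some return arc of $q$ to $\alpha_b$ meets $x$ at most $g$ times. Its loop $s$ meets $z_b$ at most $g+1$ times, so $d(s,\gamma)\leq2$. Proposition \ref{prop:disk}, applied to $s$ and the path $x_4,\dots,x_m$, gives $d(s,D(H))\leq m-1$. Thus $d\leq m+1$, a contradiction.

Now suppose $3\leq d\leq5$. Apply Lemma \ref{lem:surgery} to $a$ and $b$, and let $t$ be the last index for which $\pi_t$ contains an $x$-passage. Such an index exists by Lemma \ref{lem:passage}. Every $x$-passage meets $b$, so the surgery has not yet ended. Consider the meridian $P=\pi\cup\omega$, where $\pi=\pi_{t+1}$ and $\omega=\omega_{t+1}$. The arc $\pi$ contains no $x$-passage. The arc $\omega$ contains no $y$-passage, because its interior misses $\pi_t$.

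At most two arcs of $P\cap R$ contain a corner of $P$. Every other arc either lies in $\pi$ and has an end on $x$, or lies in $\omega$ and has an end on $y$. The diagonal of $R$ can be drawn to cross each arc at most once, so
$$i(P,\gamma)\leq2+|\pi\cap x|+|\omega\cap y|.$$
If $d=3$, then $a$ misses $x$ and $b$ misses $y$, so $i(P,\gamma)\leq2$. If $d=4$, Lemma \ref{lem:p} gives $i(P,\gamma)\leq4$. If $d=5$, Lemma \ref{lem:q}(a) gives $i(P,\gamma)\leq4g+2<(g+2)^2$. In each case Lemma \ref{lem:small} yields $d(P,\gamma)\leq d-1$. This is impossible, since $P$ is a meridian.
\end{proof}

\section{One and Two Twists}

When $k\leq2$ the rectangle $R$ does not exist. Smaller rectangles still give lower bounds.

\begin{proof}[Proof of Theorem \ref{thm:small}(a)]
Let $k=2$. By Theorem \ref{thm:CG} we may assume $d\geq4$. Suppose $\Delta_2\leq2d-5$. Then there are curves $x$ and $y$ as in Section \ref{sec:rect}, joined to meridians $a$ and $b$ by paths of length $d-3$.

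Choose coordinates so that $x$ has lifts over the integers. The segments $\eta_{-2}$ and $\eta_{-1}$ then miss the lifts of $y$. Together with the lifts of $x$ over $-1$ and $0$, they bound a parallelogram. Its side $\alpha$ over $0$ and its side $\beta$ on $\eta_{-2}$ project to a curve isotopic to $\gamma$, and $y$ misses $\beta$.

Apply Corollary \ref{cor:trap} to the $d-2$ curves of the path from $y$ to $b$, with $c_1=y$. We find a subarc of $b$ that joins the two vertical sides. With a subarc of $x$, it forms a curve isotopic to $\gamma$. Proposition \ref{prop:disk}, applied to the $d-3$ curves that follow $x$, gives $d\leq d-1$, a contradiction.

Let $k=1$ and $d\geq6$, and suppose $\Delta_1\leq2d-8$. Now join $x$ to $a$ by a path of length $d-5$, and $y$ to $b$ by a path of length $d-4$. Both $x$ and $\tau(y)$ fill with $\gamma$, so each meets it at least four times.

Cut $\gamma$ into two arcs that divide the points of $x\cap\gamma$ as evenly as possible. One arc, $J$, contains at least half the points of $\tau(y)\cap\gamma$; call the other $I$. By counting, some return arc of $x$ to $I$ crosses $J$ at most once, and some return arc of $\tau(y)$ to $J$ crosses $I$ at most once. Both loops are within distance $2$ of $\gamma$.

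Lift $J$ and $I$ to consecutive intervals. Every lift $\eta_t$ of $y$ with $t\in J$ crosses every lift of $x$ over $I$. Let $Q'$ be the parallelogram bounded by the outermost of these lifts. The second loop above, after applying $\tau^{-1}$, is isotopic to a loop $z$ of $y$ at an $x$-side of $Q'$. Since $d(z,b)\geq d-2$, Corollary \ref{cor:trap} applies to the $d-4$ curves that follow $y$. It shows that $b$ contains a $y$-passage of $Q'$.

The first loop is isotopic to a loop $s$ of $x$ at this passage. Proposition \ref{prop:disk} gives $d(s,D(H))\leq d-3$, and again $d\leq d-1$.
\end{proof}

For the examples we use the following results about the projection to a nonannular subsurface $Y$.
\begin{itemize}
\item Disjoint curves that both cut $Y$ have uniformly close projections. A geodesic whose vertices all cut $Y$ has uniformly bounded projection \cite[Lemma 2.3 and Theorem 3.1]{MM2}.
\item High powers of a pseudo-Anosov map of $Y$ move any bounded set arbitrarily far in the curve complex of $Y$ \cite{MM1}.
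\end{itemize}
We also use that $D(H)$ is quasiconvex \cite{MM3}, and that there are curves arbitrarily far from it \cite{He}. Forcing geodesics through prescribed curves in this way is the method of \cite{IJK} and \cite{AT}.

\begin{proof}[Proof of Theorem \ref{thm:small}(b)]
Take a chain of curves $u,y,x,v$, in which consecutive curves meet once and the other pairs are disjoint. Let $X$ be a regular neighborhood of $x\cup y$, and let $f$ be supported and pseudo-Anosov on $\Sigma-X$. For large $n$ put $w=f^n(u)$ and $\gamma=\tau_y(w)$.

The curve $w$ misses $x$ and meets $y$ once. Hence $\gamma$ meets each of $x$ and $y$ once, and $\tau(y)=\tau_y\tau_w(y)=w$. So $u,x,w,\tau(v)$ is a path, and $d(u,\tau(v))\leq3$.

The projection of $\gamma$ to $\Sigma-X$ is far from those of $u$ and $v$. A curve disjoint from both $\gamma$ and $u$ must therefore lie in $X$. The only curve in $X$ that misses $u$ is $x$, which meets $\gamma$. Thus $d(u,\gamma)=3$, and likewise $d(v,\gamma)=3$.

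Far from the disk set of a handlebody, choose three disjoint curves, any two of which have connected complement. Two of them are at the same distance $r$ from the disk set. After a change of coordinates we obtain a handlebody $H_0$ with $d(D(H_0),u)=d(D(H_0),v)=r$, where $r$ can be taken arbitrarily large.

Let $Y$ be the complement of $u\cup v$. Every curve other than $u$ and $v$ cuts $Y$. By quasiconvexity, geodesics between meridians of $H_0$ avoid $u$ and $v$, so $D(H_0)$ has bounded projection to $Y$. Obtain $H$ from $H_0$ by a high power of a map that is supported and pseudo-Anosov on $Y$. Then $D(H)$ is still at distance $r$ from $u$ and $v$, and every geodesic from $\gamma$ to $D(H)$ passes through one of them. Hence $d=r+3$, while
$$\Delta_1\leq d(D(H),u)+d(u,\tau(v))+d(\tau(v),\tau(D(H)))\leq 2r+3=2d-3.\qedhere$$
\end{proof}

\section{Improving the Bounded Geodesic Image Constant}

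Fix a hyperbolic metric and represent curves by geodesics. A \emph{strand} of a curve is a lift to the annular cover of $\gamma$ that joins the two ends of the cover. The strands of a curve form its projection to the annular complex. In that complex, the distance between two distinct strands is one more than the number of times they cross \cite[Section 2.4]{MM2}.

\begin{lem}\label{lem:strand}
If $d(c,c')\leq d(c,\gamma)-2$, then each strand of $c'$ is within distance $1$ of some strand of $c$, and hence within distance $2$ of all of them.
\end{lem}
\begin{proof}
We may assume $c\neq c'$. Take a geodesic $c'=c_0,c_1,\dots,c_m=c$ and a strand $\xi$ of $c'$. Let $\beta$ be a short arc of $\gamma$ around the point where $\xi$ crosses it, and let $\alpha$ be the complementary arc. In the universal cover, a lift $\tilde\alpha$ of $\alpha$ lies in the strip between two consecutive lifts of $\xi$. In the notation of Proposition \ref{prop:trap}, induction shows that every lift of $c_j$ meeting $\tilde\alpha_{j-1}$ stays in this strip. Since $\alpha_m$ is nonempty, $c$ has a strand disjoint from $\xi$.
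\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:curves}(b)]
Let $c_0,\dots,c_n$ be any subsegment of the geodesic. Since $n\leq d(c_0,\gamma)+d(c_n,\gamma)$, there are indices $i\leq j\leq i+4$ with $i\leq d(c_0,\gamma)-2$ and $n-j\leq d(c_n,\gamma)-2$. Disjoint curves have disjoint strands. By Lemma \ref{lem:strand}, any strand of $c_0$ is within $2+4+2$ of any strand of $c_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
The twist $\tau$ fixes every curve disjoint from $\gamma$. So the distance is at most $L$ for every $k$, and $L\leq d_1+d_2$. Call $k$ \emph{exceptional} if the distance is less than $L$.

We compare meridians with a fixed pants decomposition, as in \cite{Yo}. Since $d_i\geq2$, a theorem of Starr \cite[Theorem 2]{St} gives a pants decomposition $\mathcal P_i$ by meridians of $H_i$ such that, in each pair of pants, $\gamma$ contains arcs joining each pair of boundary circles.

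A meridian not in $\mathcal P_i$ contains an essential arc in some pair of pants with both ends on one boundary circle. This arc crosses an arc of $\gamma$ joining the other two circles. At the crossing, the lifts of the meridian and of $\gamma$ leave the lifted pair of pants through different boundary lines. So the corresponding strand is disjoint from all strands of $\mathcal P_i$. By Lemma \ref{lem:strand}, if $d(c,D(H_i))\leq d_i-2$, then every strand of $c$ is within distance $3$ of every strand of $\mathcal P_i$.

Let $k$ be exceptional, and take a shortest path from $D(H_1)$ to $\tau^k(D(H_2))$. Its vertices all intersect $\gamma$, by the definition of $L$, and its length is at most $d_1+d_2-1$. It therefore has a vertex within $d_1-2$ of $D(H_1)$ and a vertex within $d_2-2$ of $\tau^k(D(H_2))$ that are at most $3$ apart. So every strand of $\mathcal P_1$ is within distance $9$ of every strand of $\tau^k(\mathcal P_2)$.

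If $k\neq k'$ are both exceptional, the strands of $\tau^k(\mathcal P_2)$ and $\tau^{k'}(\mathcal P_2)$ are thus within distance $18$. The efficient position of Section \ref{sec:rect} shows that two of them cross at least $|k-k'|$ times. Hence $|k-k'|\leq17$. Finally, if $d(D(H_1),D(H_2))<L$, then $0$ is exceptional, which gives the last statement.
\end{proof}

\end{document}
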